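# A short proof of Manion's comparison of the Khovanov–Seidel and Ozsváth–Szabó bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manion proved that the Khovanov–Seidel braid bimodules and the Ozsváth–Szabó crossing bimodules are homotopy equivalent after restriction and induction of scalars. We give a short proof in which no higher $A_\infty$ operation is computed. The underlying two-term complexes have no nonzero chain endomorphisms of degree one. This forces the higher terms of the equivalence to exist and to satisfy their relations, so one only has to compare the actions of single quiver arrows. The argument also shows that the equivalence is unique up to homotopy.

## 1. The theorem

We work over $\mathbb F=\mathbb Z/2$, fix $m\ge2$, and compose paths from left to right. Consider the quiver with vertices $0,\dots,m-1$, idempotents $e_k$, and arrows $R_k:k-1\to k$ and $L_k:k\to k-1$ for $1\le k<m$.

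The Khovanov–Seidel algebra $A=A_{m-1}\otimes\mathbb F$ [KS] is its path algebra modulo
$$R_kR_{k+1}=L_{k+1}L_k=0\qquad(1\le k\le m-2),\tag{1}$$
$$R_1L_1=0,\qquad L_kR_k=R_{k+1}L_{k+1}\qquad(1\le k\le m-2).\tag{2}$$

The truncated Ozsváth–Szabó algebra $C=\mathcal C_l^{bot.gr.}(m,1,\emptyset)$ [OS, M] has one more arrow, a loop $U_m$ at the vertex $m-1$. Its relations are (1) and
$$R_{m-1}U_m=U_mL_{m-1}=0.\tag{3}$$
Put $U_k=R_kL_k+L_kR_k$ for $k<m$. Both algebras lie in homological degree $0$. Their intrinsic gradings are given by $\deg R_k=0$ and $\deg L_k=\deg U_m=1$.

For $1\le i\le m-1$, let $\mathcal R_i,\mathcal R'_i$ be the Khovanov–Seidel bimodules of the braid generators $\sigma_i,\sigma_i^{-1}$, viewed as DA bimodules over $(A,A)$. Let $\mathcal P^i_l,\mathcal N^i_l$ be the corresponding Ozsváth–Szabó DA bimodules over $(C,C)$, graded as in [M]. They are recalled in Section 4.

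**Theorem** (Manion [M, Theorems 1.1 and 1.2]).

**(a)** *There is a surjective homomorphism of graded algebras $\phi:C\to A$ that fixes $e_k,R_k,L_k$ and sends $U_m$ to $L_{m-1}R_{m-1}$. Its kernel is $\langle U_1+\dots+U_m\rangle$.*

**(b)** *For $1\le i\le m-1$ there are homotopy equivalences of bigraded DA bimodules over $(A,C)$*
$${}^\phi\mathrm{Induct}\,\mathcal P^i_l\simeq\mathrm{Rest}_\phi\,\mathcal R_i,\qquad {}^\phi\mathrm{Induct}\,\mathcal N^i_l\simeq\mathrm{Rest}_\phi\,\mathcal R'_i .$$

### Previous work

Part (a) is elementary, and our proof of it is essentially Manion's. Lauda and Manion [LM] extended it to all of Sartori's algebras.

The substance is part (b), and the only proof I know is the original one in [M, §5]. It has three steps.

1. Cancel a pair of generators by homological perturbation. For the positive crossing this creates three new $\delta^1_2$ arrows and six $\delta^1_3$ arrows.
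2. Write down DA morphisms in both directions, each with four higher correction terms.
3. Check four families of $A_\infty$ relations by inspecting the diagrams of the bimodules.

The negative crossing is outlined there, and the case $i=m-1$ is omitted as similar.

### What is new

We prove (b) without transferred operations, explicit correction terms, or any value of $\delta^1_3$. We evaluate $\delta^1_2$ only on single arrows. One list of products, equation (8) below, covers both crossings and every $i$. We also show that the equivalences in (b) are unique up to homotopy.

We keep Manion's pair of cancelling generators, but use it only to split an ordinary chain complex. The rest of his computation is replaced by a lifting lemma. The idea of that lemma is due to Rickard [R] and Keller [K]: an action up to homotopy on a complex without negative self-extensions determines a complex of bimodules. We prove the two-term statement that we need from scratch. From the literature we use only the definitions of the DA bimodules in the theorem and of the dg category of DA bimodules [LOT, §2.2.4].

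## 2. Proof of (a)

Every path of length three vanishes in $A$. By (1), it suffices to consider $R_kL_kR_k$ and $L_kR_kL_k$. By (2), these vanish for $k=1$. For $k>1$ they equal $L_{k-1}R_{k-1}R_k$ and $L_kL_{k-1}R_{k-1}$, which vanish by (1). Since the relations are quadratic, $A$ has a basis consisting of the idempotents, the arrows, and the loops $L_kR_k$ for $1\le k<m$.

The ideal of $C$ generated by $\omega=U_1+\dots+U_m$ is also generated by the components $e_k\omega e_k$. These are
$$R_1L_1,\qquad L_kR_k+R_{k+1}L_{k+1}\quad(1\le k\le m-2),\qquad L_{m-1}R_{m-1}+U_m .$$
In $C/\langle\omega\rangle$, the last element eliminates the generator $U_m$, and the others impose (2). The relations (3) then say that two paths of length three vanish, so they are redundant. What remains is the presentation of $A$, with the same grading. ∎

## 3. A lifting lemma

All DA bimodules and morphisms are strictly unital. We identify a DA bimodule over $(A,C)$ with the left $A$-module $X=\bigoplus_x Ax$ on its generators, where $Ax\cong Ae_k$ if $x$ has left idempotent $e_k$.

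A *map* is a left $A$-linear map, and its *degree* is its homological degree. **Maps are written on the right**, so $fg$ means first $f$, then $g$. For $b,b'\in C$, the DA operations give maps $X\to X$,
$$d=\delta^1_1,\qquad \rho_b=\delta^1_2(-,b),\qquad \mu_{b,b'}=\delta^1_3(-,b,b'),$$
of degrees $-1,0,1$. Put $\partial u=du+ud$, and write $\simeq$ for chain homotopy. The first three DA relations are
$$d^2=0,\qquad\partial\rho_b=0,\qquad\partial\mu_{b,b'}=\rho_b\rho_{b'}+\rho_{bb'}.\tag{4}$$

Suppose that two DA bimodules lie in the same two adjacent homological degrees. Then all maps of degree at least $2$ between them vanish. A DA homomorphism between them therefore has just two components: a chain map $v$ of degree $0$, and maps $h_b$ of degree $1$. These respect the idempotents and the intrinsic grading, $h_b$ is linear in $b$, and $h_{e_k}=0$. The relations they must satisfy are
$$\partial h_b=\rho_bv+v\rho_b,\tag{5}$$
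$$\mu_{b,b'}v+v\mu_{b,b'}+\rho_bh_{b'}+h_b\rho_{b'}+h_{bb'}=0.\tag{6}$$
The relation with $r\ge3$ algebra inputs has degree $r-1\ge2$, so it holds automatically.

**Lemma.** *Let $X,Y$ be DA bimodules over $(A,C)$ lying in the same two adjacent homological degrees. Suppose that $Y=X\oplus K$ as complexes of left $A$-modules, with $K$ contractible, and that the splitting and the contraction respect the right idempotents and the intrinsic grading. Let $f:X\to Y$ be the inclusion and $g:Y\to X$ the projection. Assume:*

*(i) $f\rho_b\,g=\rho_b$ for every arrow $b$ of $C$;*

*(ii) the only map $u:X\to X$ of degree $1$ with $\partial u=0$ is $u=0$.*

*Then $X$ and $Y$ are homotopy equivalent as DA bimodules.*

**Proof.** Let $V,V'\in\{X,Y\}$.

*Uniqueness of lifts.* There are no maps of degree $2$, so the space of degree $1$ cycles in $\mathrm{Hom}_A(V,V')$ equals $H_1\mathrm{Hom}_A(V,V')$. Since $K$ is contractible, this is isomorphic to $H_1\mathrm{Hom}_A(X,X)$, which vanishes by (ii). Thus
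$$\partial\text{ is injective on maps }V\to V'\text{ of degree }1.\tag{7}$$
By (5), a DA homomorphism $V\to V'$ is therefore determined by its first component.

*Existence of lifts.* Let $v$ be $f$ or $g$. From (i) and $gf\simeq1$ we get $\rho_bv\simeq v\rho_b$ for every arrow $b$. The same holds for idempotents. Since $\rho_{bb'}\simeq\rho_b\rho_{b'}$ by (4), it holds for every $b\in C$.

So (5) has a solution $h_b$ for each $b$, and the solution is unique by (7). Uniqueness implies that $h_b$ is linear in $b$, that $h_{e_k}=0$, that $h_{e_kbe_l}=\rho_{e_k}h_b\rho_{e_l}$, and that $h_b$ has intrinsic degree $\deg b$ for homogeneous $b$.

By (4) and (5), applying $\partial$ to the left side of (6) gives
$$\begin{aligned}&(\rho_b\rho_{b'}+\rho_{bb'})v+v(\rho_b\rho_{b'}+\rho_{bb'})\\&\quad+\rho_b(\rho_{b'}v+v\rho_{b'})+(\rho_bv+v\rho_b)\rho_{b'}+(\rho_{bb'}v+v\rho_{bb'}).\end{aligned}$$
Every term occurs twice, so the sum is zero. By (7), relation (6) holds. Hence $f$ and $g$ lift to DA homomorphisms $\tilde f$ and $\tilde g$.

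*The lifts are homotopy inverse.* The first component of $\tilde f\tilde g$ is $fg=1$, so $\tilde f\tilde g=\mathrm{id}_X$ by uniqueness.

Write $gf=1+\partial t$, where $t$ is the contraction of $K$. Regard $t$ as a DA morphism with no higher components, and let $Dt$ be its differential in the complex of DA morphisms. The DA homomorphisms $\tilde g\tilde f$ and $\mathrm{id}_Y+Dt$ have the same first component, so they are equal. ∎

## 4. The bimodules

Fix $i$. Let $J=\{i-1,i+1\}\cap\{0,\dots,m-1\}$ be the set of neighbours of $i$. The letter $j$ always denotes an element of $J$. Let $p_j:i\to j$ and $q_j:j\to i$ be the arrows, so that
$$(p_{i-1},q_{i-1})=(L_i,R_i),\qquad(p_{i+1},q_{i+1})=(R_{i+1},L_{i+1}).$$
In $A$, put $e=e_i$ and $z=p_jq_j$. By (2), $z$ does not depend on $j$. By Section 2, $eA$ has basis $\{e,p_j,z\}$ and $Ae$ has basis $\{e,q_j,z\}$.

**The Khovanov–Seidel side** ([KS, §2d], [M, §§2–3]). Put $Y^+=\mathrm{Rest}_\phi\,\mathcal R_i$ and $Y^-=\mathrm{Rest}_\phi\,\mathcal R'_i$. These are the complexes of bimodules
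$$Y^+=\big(Ae\otimes_{\mathbb F}eA\to A\big),\qquad a\otimes a'\mapsto aa',$$
$$Y^-=\big(A\to Ae\otimes_{\mathbb F}eA\,\{-1\}\big),\qquad 1\mapsto e\otimes z+z\otimes e+\sum_j q_j\otimes p_j .$$
Here $A$ lies in homological degree $0$, and $\{-1\}$ lowers the intrinsic degree by one. The map $\rho_b$ is right multiplication by $\phi(b)$, and $\mu=0$.

**The Ozsváth–Szabó side** ([OS, §5], [M, §4.2]). Put $X^+={}^\phi\mathrm{Induct}\,\mathcal P^i_l$ and $X^-={}^\phi\mathrm{Induct}\,\mathcal N^i_l$. Induction means applying $\phi$ to the algebra output of each operation.

The generators are listed below with their (homological, intrinsic) degrees. In the sources, $T_{i-1}$ is called $W$ and $T_{i+1}$ is called $E$.

| generator | left and right idempotents | bidegree in $X^+$ | bidegree in $X^-$ |
|---|---|---|---|
| $S_k\ (k\ne i)$ | $e_k,\ e_k$ | $(0,0)$ | $(0,0)$ |
| $T_j$ | $e,\ e_j$ | $(1,\deg p_j)$ | $(-1,\deg p_j-1)$ |
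| $N$ | $e,\ e$ | $(1,1)$ | $(-1,-1)$ |

The next table lists all nonzero values on generators of $d$, and of $\rho_b$ for arrows $b$ of $C$.

| operation | in $X^+$ | in $X^-$ |
|---|---|---|
| $d$ | $T_j\mapsto p_jS_j$ | $S_j\mapsto q_jT_j$ |
| $S_k\,\rho_b$, for $b:k\to l$ with $k,l\ne i$ | $\phi(b)S_l$ | $\phi(b)S_l$ |
| $T_j\,\rho_{q_j}$ | $N$ | $zN$ |
| $N\rho_{p_j}$ | $zT_j$ | $T_j$ |
| $N\rho_{U_m}$, when $i=m-1$ | $zN$ | $zN$ |

These entries are part of the definition. Each $z$ comes from an output $U_i$ or $U_{i+1}$, since $e\phi(U_i)=e\phi(U_{i+1})=z$. The operations local to the crossing are also printed in matrix form in [CM, §3.2].

The bimodules $X^\pm$ have further operations, namely $\rho_b$ for longer paths and $\mu_{b,b'}$. We will not need their values.

## 5. Proof of (b)

We check the hypotheses of the Lemma for $X^\pm$ and $Y^\pm$.

**The splitting.** In $Y^\pm$, put
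$$S_k=e_k\quad(0\le k<m),\qquad T_j=e\otimes p_j,\qquad n=e\otimes e,\qquad c=e\otimes z+z\otimes e .$$
Since $eA$ has basis $\{e,p_j,z\}$ and $e\otimes z=c+zn$, we have
$$Y^\pm=\bigoplus_kAS_k\ \oplus\ \bigoplus_jAT_j\ \oplus\ An\ \oplus\ Ac ,$$
where each of $AT_j$, $An$, $Ac$ is a copy of $Ae$. The nonzero differentials of these generators are
$$Y^+:\quad T_j\mapsto p_jS_j,\quad n\mapsto S_i;\qquad\qquad Y^-:\quad S_j\mapsto q_jT_j,\quad S_i\mapsto c .$$
Therefore, as complexes,
$$Y^+=X^+\oplus\big(An\xrightarrow{\ \cong\ }AS_i\big)\quad\text{with }N=c,$$
$$Y^-=X^-\oplus\big(AS_i\xrightarrow{\ \cong\ }Ac\big)\quad\text{with }N=n.$$
The idempotents and bidegrees agree with the first table. In each case the second summand is contracted by the inverse of its differential.

**Condition (i).** Right multiplication in $Y^\pm$ is given by
$$\begin{gathered}S_k\,\phi(b)=\phi(b)S_l\quad(b:k\to l),\qquad T_j\,q_j=c+zn,\\ c\,p_j=zT_j,\qquad n\,p_j=T_j,\qquad c\,z=zc,\qquad n\,z=c+zn .\end{gathered}\tag{8}$$
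The last two products describe the action of $U_m$ when $i=m-1$. All other products of a generator with an arrow vanish, either because the idempotents do not match or because $p_j\phi(b)=0$ for every arrow $b\ne q_j$.

The projection to $X^+$ sets $S_i=n=0$ and $c=N$. The projection to $X^-$ sets $S_i=c=0$ and $n=N$. On the generators of $X^\pm$, these substitutions turn (8) into the two columns of the second table. This proves (i).

**Condition (ii).** Let $u:X^\pm\to X^\pm$ have degree $1$, with $\partial u=0$.

On $X^+$, the map $u$ kills $N$ and the $T_j$ for degree reasons. It sends $S_k$ into $e_k(AN\oplus\bigoplus_jAT_j)$. For $k\ne i$, the space $e_kAe$ is spanned by $q_k$ if $k\in J$, and is zero otherwise. So $S_ku=0$ for $k\notin J$, and $S_ju=q_jw_j$, where $w_j$ is an $\mathbb F$-linear combination of the generators of degree $1$. Then
$$0=T_j\,\partial u=(p_jS_j)u=p_jq_jw_j=zw_j .$$
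Since $z\neq0$, this gives $w_j=0$. Hence $u=0$.

On $X^-$, the map $u$ kills the $S_k$ for degree reasons. Let $x$ be any other generator. Then $xu$ lies in $\bigoplus_{k\ne i}eAS_k$, which has basis $\{p_jS_j\}$. The differential sends this basis to the linearly independent elements $zT_j$. Since $0=x\,\partial u=(xu)d$, we get $xu=0$. Hence $u=0$.

The Lemma now gives $X^+\simeq Y^+$ and $X^-\simeq Y^-$ as bigraded DA bimodules, for every $1\le i\le m-1$. This completes the proof of the Theorem. ∎

## 6. The equivalence is canonical

**Proposition.** *Any two grading-preserving DA homotopy equivalences $X^\pm\to Y^\pm$ are homotopic.*

**Proof.** Let $v$ be the first component of a grading-preserving DA homotopy equivalence from $X^\pm$ to itself. No two generators share both a homological degree and a right idempotent, and $e_kAe_k$ is spanned by $e_k$ in intrinsic degree $0$. So $v$ multiplies each generator by a scalar in $\mathbb F$.

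Modulo the ideal of $A$ generated by the arrows, $d$ vanishes, so the homotopy equivalence $v$ becomes invertible. Every scalar is therefore $1$. By uniqueness of lifts, the self-equivalence is the identity.

Now let $\psi:X^\pm\to Y^\pm$ be any grading-preserving DA homotopy equivalence. Then $\psi\tilde g=\mathrm{id}$, so $\psi$ is homotopic to $\psi\tilde g\tilde f=\tilde f$. ∎

## References

[CM] W. Chang and A. Manion, *Compatibility in Ozsváth–Szabó's bordered HFK via higher representations*, arXiv:2207.00549.

[K] B. Keller, *Bimodule complexes via strong homotopy actions*, Algebr. Represent. Theory 3 (2000), 357–376; arXiv:math/9910178.

[KS] M. Khovanov and P. Seidel, *Quivers, Floer cohomology, and braid group actions*, J. Amer. Math. Soc. 15 (2002), 203–271.

[LM] A. D. Lauda and A. Manion, *Ozsváth–Szabó bordered algebras and subquotients of category $\mathcal O$*, arXiv:1910.03770.

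[LOT] R. Lipshitz, P. Ozsváth and D. Thurston, *Bimodules in bordered Heegaard Floer homology*, Geom. Topol. 19 (2015), 525–724.

[M] A. Manion, *Khovanov–Seidel quiver algebras and Ozsváth–Szabó's bordered theory*, arXiv:1605.08082.

[OS] P. Ozsváth and Z. Szabó, *Kauffman states, bordered algebras, and a bigraded knot invariant*, Adv. Math. 328 (2018), 1088–1198; arXiv:1603.06559.

[R] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. (2) 43 (1991), 37–48.
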